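\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=29mm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\OO}{\mathcal O}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\MM}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\KK}{\mathcal K}
\newcommand{\WW}{\mathcal W}
\newcommand{\VV}{\mathcal V}
\newcommand{\EE}{\mathcal E}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\hot}{\mathbin{\widehat\otimes}}
\newcommand{\sHom}{\mathcal{H}om}
\DeclareMathOperator{\Sym}{Sym}
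\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Frac}{Frac}

\title{Asymptotic Riemann--Roch for Reflexive Sheaves\\
Holds Exactly up to Dimension Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the dimensions in which the asymptotic Riemann--Roch
formula, conjectured by Wahl for surfaces and recently proved by Langer,
remains valid. For every reflexive sheaf $\FF$ of rank $r$ on a normal
projective threefold, in any characteristic, we prove that
$\chi(\Sym^{[m]}\FF)=s_3(\FF)\,m^{r+2}/(r+2)!+O(m^{r+1})$.
The error term is optimal, and $s_3(\FF)$ is determined by intersection
numbers on blowups. This gives a third Segre class, compatible with
finite pullback, for reflexive sheaves on all normal projective varieties.
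In every higher dimension the formula fails, already in rank one.
We construct a Weil divisor $D$ on a fourfold for which
$\chi(\OO(mD))/m^4$ alternates between $0$ and $1$, and on an $n$-fold,
for each $n\ge5$, one for which $\chi(\OO(mD))/m^n$ is unbounded.
\end{abstract}

\section{Introduction}

Let $X$ be a normal projective variety of dimension $n$ over an
algebraically closed field, and let $\FF$ be a reflexive sheaf of rank
$r\ge1$. Put $N=n+r-1$, and write $\Sym^{[m]}\FF=(\Sym^m\FF)^{**}$ and
$\FF\hot\MM=(\FF\otimes\MM)^{**}$. When $\FF$ is locally free, the
Riemann--Roch theorem gives
\begin{equation}\label{eq:RR}
 \chi\bigl(X,\Sym^{[m]}\FF\bigr)=s_n(\FF)\,\frac{m^N}{N!}+O(m^{N-1}).
\end{equation}
Our signs for Segre classes are such that $s_1=c_1$, $s_2=c_1^2-c_2$,
and $s_3=c_1^3-2c_1c_2+c_3$.

For a general reflexive sheaf, the right-hand side has first to be
defined. Wahl~\cite{Wahl} did this in rank two on complex surfaces by
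means of a relative second Chern number. His Main Conjecture is the local
form of \eqref{eq:RR}. Langer extended the definition to all ranks and
characteristics \cite{Langer0,Langer1}, and he has recently proved the
conjecture \cite{Langer2}. Wahl's other prediction, that the number
vanishes for the logarithmic cotangent bundle of every nonquotient
singularity, was disproved by Du~\cite{Du} with a construction on a
product of curves.

Much less is known beyond codimension two. The classes of \cite{Langer2}
are defined in every dimension, but only in degrees at most two. The
appendix to that paper shows that in higher degrees \eqref{eq:RR} is
incompatible with the usual formula for the classes of a dual sheaf.
If $\FF$ is locally free outside finitely many points, the existence of
a leading coefficient follows from the work of Fulger~\cite{Fulger} and
Cutkosky~\cite{Cutkosky} on local volumes and epsilon multiplicities.
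This leaves the following problem, even for $\FF=\OO_X(D)$ with $D$ a
Weil divisor on a threefold.
\begin{quote}
\textbf{Question.} In which dimensions does every reflexive sheaf on
every normal projective variety satisfy \eqref{eq:RR} for some real
number $s_n(\FF)$?
\end{quote}

The obstacle is that Serre vanishing for $\Sym^{[m]}\FF$ can require a
twist that grows faster than $m$. The Euler characteristic then cannot
be read off from the volume of a fixed line bundle. A linear bound on
this twist is a hypothesis in the construction of asymptotic Hilbert
polynomials in \cite{DST}. A similar hypothesis appears in the study of
sectional capacity in \cite{BC}. On threefolds no such bound exists
(Remark~\ref{rem:nonlinear}).

We show that the formula nevertheless holds on threefolds, and that it
fails in every higher dimension. The main point is that on a threefold
only $H^1$ survives a linear twist, and a comparison with Frobenius
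prevents it from contributing at infinity. Put
$\vol(\FF)=\limsup_m N!\,h^0(X,\Sym^{[m]}\FF)/m^N$.

\begin{theorem}\label{thm:main}
Suppose that $\FF$ is locally free outside a closed subset of dimension
at most one. This always holds if $n\le3$. There is a real number
$s_n(\FF)$ such that, for every reflexive sheaf $\MM$ on $X$,
\begin{equation}\label{eq:main}
 \chi\bigl(X,\Sym^{[m]}\FF\hot\MM\bigr)
 =\rk\MM\cdot s_n(\FF)\,\frac{m^N}{N!}+O(m^{N-1}).
\end{equation}
If $\OO_X(1)$ is very ample, then $s_n(\FF(t))$ is a polynomial in the
integer $t$, and
\begin{equation}\label{eq:volume}
 \lim_{t\to\infty}\bigl(\vol(\FF(t))-s_n(\FF(t))\bigr)=0.
\end{equation}
\end{theorem}

Formula \eqref{eq:volume} characterizes $s_n(\FF)$ by intersection
numbers, without reference to Euler characteristics; see
Remark~\ref{rem:intersection}. The theorem is proved in
Sections~\ref{sec:powers}--\ref{sec:leading}.
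Section~\ref{sec:examples} shows that neither its hypothesis on the
dimension nor its error term can be improved.

\begin{theorem}\label{thm:examples}
For every $g\ge1$ there are a normal complex projective variety $X$ of
dimension $g+2$ and a Weil divisor $D$ on $X$ with the following property
for $m\ge1$. If $g=1$, then
\begin{equation}\label{eq:genus-one}
 \chi(X,\OO_X(mD))=-m^2\lceil m/2\rceil .
\end{equation}
If $g\ge2$, then
\begin{equation}\label{eq:higher-genus}
 \chi(X,\OO_X(mD))=
 \begin{cases}
 (-1)^g\,m^{2g}&\text{if }m\equiv0\pmod g,\\
 0&\text{if }m\equiv-1\pmod g.
 \end{cases}
\end{equation}
\end{theorem}

Thus a second asymptotic coefficient need not exist in dimension three,
and a leading coefficient need not exist in dimension four. In dimension
$n\ge5$ even the order of growth in \eqref{eq:RR} is wrong.

Section~\ref{sec:segre} uses Theorem~\ref{thm:main} to extend the theory
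of Wahl and Langer by one degree.

\begin{corollary}\label{cor:segre}
Every reflexive sheaf $\FF$ on a normal projective variety $X$ of
dimension $n\ge3$ has a third Segre class, given by a symmetric
multilinear form
\[
 s_3(\FF):\Pic(X)^{n-3}\longrightarrow\mathbb R .
\]
It is the usual class when $\FF$ is locally free. It is compatible with
twisting by line bundles, with very general hyperplane sections, and
with reflexive pullback by finite surjective morphisms.
\end{corollary}

This class is not part of a multiplicative Chern character, as Langer's
observation already shows. Section~\ref{sec:wahl} identifies the failure
of the duality formula with an asymptotic length of local cohomology.
It also restates our result in terms of Wahl's modified Euler
characteristic.

Several tools come from earlier work. Comparing a Frobenius direct image
with a free module is the basic method of Hilbert--Kunz theory
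\cite{Monsky,HH,Tucker}, and it is known to give estimates that are
uniform in families \cite{Smirnov}. Langer \cite{Langer2} factors
multiples of the identity through free modules to control Frobenius
pullbacks on surfaces. Truong and Yen \cite{TY} study convergence and
divergence of generalized Hilbert--Kunz functions, where large twists
play a comparable role. Ye~\cite{Ye} uses Picard bundles in a related
problem on arithmetic volumes.

\section{Reflexive symmetric powers}\label{sec:powers}

The ground field $k$ is algebraically closed, and a variety is an
integral projective $k$-scheme. We use the following facts
\cite[\S\S1.2, 2.2]{Laz}, \cite{LM}. For a coherent sheaf $\WW$ and a line
bundle $L$ on a projective scheme,
$h^i(\WW\otimes L^m)=O(m^{\dim\Supp\WW})$. If $L$ is big on a variety of
dimension $N$, then $N!\,h^0(L^m)/m^N$ converges to $\vol(L)$. In that
case, for each line bundle $A$, the bundle $L^a\otimes A$ has a nonzero
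section for all large $a$.

\subsection{Factoring through a free sheaf}

Let $X$, $\FF$, and $\OO_X(1)$ be as in Theorem~\ref{thm:main}.
We shall treat all twists of $\FF$ at once, so we may assume that there is
a surjection $\epsilon:\OO_X^w\to\FF$. Let $Z$ be the set where $\FF$ is
not locally free. It has codimension at least two and dimension at most
one. Let $\iota:U=X\setminus Z\to X$ be the inclusion. For a nonzero
reflexive sheaf $\MM$, put
\[
 \GG_m^{\MM}=\Sym^{[m]}\FF\hot\MM
 =\iota_*\bigl(\Sym^m\FF|_U\otimes\MM|_U\bigr),
 \qquad \GG_m=\GG_m^{\OO_X}.
\]

Let $\mathcal I$ be the ideal of local functions $y$ for which
$y\cdot\mathrm{id}_\FF$ lifts locally through $\epsilon$. Its zero set is
$Z$. By Serre vanishing, for some $d\ge1$ there are nonzero sections
$y_1,\dots,y_b$ generating $\mathcal I(d)$ and maps
$\phi_\nu:\FF\to\OO_X(d)^w$ with $\epsilon\phi_\nu=y_\nu$.
Apply $\Sym^m(\,\cdot\,)\otimes\MM$ over $U$, and then $\iota_*$.
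We find that multiplication by $y_\nu^m$ factors as
\begin{equation}\label{eq:factor}
 \GG_m^{\MM}\longrightarrow\Sym^m(k^w)\otimes_k\MM(dm)
 \longrightarrow\GG_m^{\MM}(dm).
\end{equation}

\subsection{A linear vanishing range}

Choose a nonzero section $\ell$ of $\OO_X(1)$ whose divisor $X_\ell$ meets
$Z$ in a finite set. Choose $j_0\ge0$ such that $\MM(j)$ and
$\MM|_{X_\ell}(j)$ have no higher cohomology for $j\ge j_0$.

\begin{lemma}\label{lem:vanishing}
Put $t_0=j_0+2^bd$. If $m\ge1$ and $j\ge t_0m$, then
$H^i(X,\GG_m^{\MM}(j))=0$ for $i\ge2$, and
\[
 \ell:H^1(X,\GG_m^{\MM}(j))\longrightarrow H^1(X,\GG_m^{\MM}(j+1))
\]
is surjective.
\end{lemma}
\begin{proof}
Let $\KK$ be a bounded complex of coherent sheaves. Say that a section
$y$ of $\OO_X(\delta)$ \emph{kills $\KK$ from $j_*$ on} if it acts by zero
on $\HH^i(X,\KK(j))$ for all $i\ge1$ and $j\ge j_*$. In that case let
$\KK'$ be the cone of $y:\KK(-\delta)\to\KK$. For $i\ge1$ and
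$j\ge j_*+\delta$ there are exact sequences
\begin{equation}\label{eq:cone}
 0\longrightarrow\HH^i(\KK(j))\longrightarrow\HH^i(\KK'(j))
 \longrightarrow\HH^{i+1}(\KK(j-\delta))\longrightarrow0.
\end{equation}
Hence, if $y'$ also kills $\KK$ from $j_*$ on, then $y'^2$ kills $\KK'$
from $j_*+\delta$ on.

Let $\NN$ be either $\GG_m^{\MM}$ or its restriction to $X_\ell$.
By \eqref{eq:factor}, every $y_\nu^m$ kills $\NN$ from $j_0$ on.
Form successively the cones of
$y_1^m,y_2^{2m},\dots,y_b^{2^{b-1}m}$. The result is the Koszul complex
$\KK$ of these sections on $\NN$. By \eqref{eq:cone}, there are injections
\[
 H^i(X,\NN(j))\hookrightarrow\HH^i(X,\KK(j))
 \qquad\bigl(i\ge1,\ j\ge j_0+(2^b-1)dm\bigr).
\]
The cohomology sheaves of $\KK$ lie in degrees at most zero and are
supported on $Z\cap\Supp\NN$. Thus the target vanishes for
$i>\dim(Z\cap\Supp\NN)$. The first choice of $\NN$ gives the asserted
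vanishing. The second gives $H^1(\NN(j+1))=0$, and hence the surjectivity.
\end{proof}

\subsection{Passing to a line bundle}

Let $P$ be the closure of the bundle of rank-one quotients
$\PP(\FF|_U)$ in $\PP(\FF)\times_X\mathrm{Bl}_{\mathcal I}X$.
It is a variety of dimension $N$ with a projection $\pi:P\to X$.
Let $\mathcal Q$ be the tautological quotient of $\pi^*\FF$, and write
$\mathcal I\OO_P=\OO_P(-E)$. Put
\[
 L=\mathcal Q(E),\qquad \widetilde\MM=\pi^*\MM/\text{torsion}.
\]

\begin{lemma}\label{lem:model}
For $m\ge1$ one has $\pi_*(\widetilde\MM\otimes L^m)=\GG_m^{\MM}$.
The line bundle $L\otimes\pi^*\OO_X(t)$ is big for $t\ge1$.
\end{lemma}
\begin{proof}
The two sheaves agree over $U$. Since $\widetilde\MM$ is torsion-free,
restriction to $\pi^{-1}(U)$ embeds the first in the second.
Conversely, let $\gamma$ be a local section of $\GG_m^{\MM}$.
By \eqref{eq:factor}, $y_\nu^m\gamma$ comes from
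$\Sym^m(k^w)\otimes\MM(dm)$. It therefore defines a regular section of
$\widetilde\MM\otimes\mathcal Q^m\otimes\pi^*\OO_X(dm)$.
On the open set where $y_\nu$ generates $\pi^*\OO_X(d)(-E)$, division by
$y_\nu^m$ shows that $\gamma$ is a regular section of
$\widetilde\MM\otimes L^m$. These open sets cover $P$.

The map $P\to X\times\PP^{w-1}$ is birational onto its image, and
$\mathcal Q\otimes\pi^*\OO_X(t)$ is the pullback of an ample bundle.
It is therefore big, and it remains big after adding $E$.
\end{proof}

\section{Comparison with Frobenius}\label{sec:frobenius}

In this section $\pi:P\to X$ is any morphism of varieties, $N=\dim P\ge1$,
and $L$ is a big line bundle on $P$. For $i=0,1$, put
\[
 T^i(\WW)=H^i(X,\pi_*\WW),\qquad f_i(m)=\dim T^i(L^m).
\]

Let $a\ge1$, and let $\sigma$ be a nonzero section of $L^{2a}$ with
divisor $\Sigma$. Put $\eta(m)=h^0(\Sigma,L^m|_\Sigma)$.
We call a torsion-free sheaf $\WW$ of rank $\rho$ on $P$
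\emph{$\sigma$-free} if there are maps
\[
 (L^{-a})^{\oplus\rho}\xrightarrow{\ u\ }\WW
 \xrightarrow{\ v\ }(L^a)^{\oplus\rho}
\]
with $vu=\sigma$. Both maps are then isomorphisms at the generic point.
Consequently, $uv:\WW\to\WW\otimes L^{2a}$ is also multiplication by
$\sigma$.

\begin{lemma}\label{lem:sandwich}
If $\WW$ is $\sigma$-free of rank $\rho$, then for $i=0,1$ and all $m$,
\begin{align}
 \rk\bigl(u:T^i(L^{m-a})^{\oplus\rho}\to T^i(\WW\otimes L^m)\bigr)
 &\ge\rho\bigl(f_i(m-a)-\eta(m+a)\bigr),\label{eq:lower}\\
 \dim T^i(\WW\otimes L^m)
 &\le\rho f_i(m+a)+h^0\bigl(\WW\otimes L^{m+2a}|_\Sigma\bigr).
 \label{eq:upper}
\end{align}
\end{lemma}
\begin{proof}
For a torsion-free sheaf $\VV$, the map
$\sigma:\pi_*\VV\to\pi_*(\VV\otimes L^{2a})$ is injective, and its
cokernel embeds in $\pi_*(\VV\otimes L^{2a}|_\Sigma)$.
Hence the kernel of $\sigma$ on $T^i(\VV)$ has dimension at most
$h^0(\VV\otimes L^{2a}|_\Sigma)$. Now use $\ker u\subset\ker vu$ for
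\eqref{eq:lower}, and $\ker v\subset\ker uv$ for \eqref{eq:upper}.
\end{proof}

In characteristic $p>0$, write $\Fr^q$ for the absolute Frobenius
morphism that raises functions to the power $q=p^e$.

\begin{lemma}\label{lem:free}
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Every nonzero torsion-free sheaf on $P$ is $\sigma$-free for some
$a$ and $\sigma$.
\item In characteristic $p$, there is a single $\sigma$ such that
$\Fr^q_*\OO_P$ is $\sigma$-free for all $q$.
\item In characteristic zero, there is a $\sigma$ whose reduction
satisfies \textup{(2)} on every geometric closed fiber of a suitable
model of $(P,L)$ over a finitely generated ring.
\end{enumerate}
\end{lemma}
\begin{proof}
It suffices to find line bundles $A_1,A_2$ and maps
$A_1^{\oplus\rho}\to\WW\to A_2^{\oplus\rho}$ whose composite is
multiplication by a nonzero section. Indeed, for large $a$ we can then
compose with nonzero maps $L^{-a}\to A_1$ and $A_2\to L^a$.

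For (1), choose an ample $A$ such that $\WW\otimes A$ is globally
generated. Suitable $\rho$ sections give an injection
$(A^{-1})^{\oplus\rho}\to\WW$ with torsion cokernel. A nonzero section of
a power of $A$ kills this cokernel and provides the second map.

For (2), let $R$ be the homogeneous coordinate ring of $P$ for a very
ample bundle $A$. A general projection gives a subring
$R_0=k[z_0,\dots,z_N]$, generated by linear forms, over which $R$ is
finite and generically separable. Choose homogeneous elements
$e_\mu\in R$ forming a basis of $\Frac R$ over $\Frac R_0$. Their
discriminant $c=\det(\mathrm{Tr}(e_\mu e_\nu))\in R_0$ is nonzero and
homogeneous, say of degree $\delta$.

By separability, the $e_\mu$ also form a basis of $\Frac R^{1/q}$ over
$\Frac R_0^{1/q}$, with the same discriminant. In particular,
$R_0^{1/q}\otimes_{R_0}R\to R^{1/q}$ is injective. Since $R_0^{1/q}$ is
normal, Cramer's rule gives $cR^{1/q}\subset\sum R_0^{1/q}e_\mu$.
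This is the argument of \cite[\S6]{HH}.

The part of $R_0^{1/q}$ in integral degrees is free over $R_0$ on the
$q^N$ monomials $z^{\alpha/q}$ with $0\le\alpha_i<q$ and
$q\mid\sum\alpha_i$. Their degrees $d_\alpha$ lie between $0$ and $N$.
Sheafifying, we obtain an injection
\[
 \bigoplus_\alpha A^{-d_\alpha}\longrightarrow\Fr^q_*\OO_P
\]
whose cokernel is killed by $c$. Precompose it with the sections
$z_0^{N-d_\alpha}$. Follow the map in the opposite direction, given by
$c$, with the sections $z_0^{d_\alpha}$. This gives
\[
 (A^{-N})^{\oplus q^N}\longrightarrow\Fr^q_*\OO_P
 \longrightarrow(A^\delta)^{\oplus q^N}
\]
with composite $cz_0^N$, which is independent of $q$.

For (3), choose $R_0$, the $e_\mu$, and the maps $L^{-a}\to A^{-N}$ and
$A^\delta\to L^a$ in characteristic zero. Spread out these finitely many
data. After shrinking the base, on every geometric fiber $R$ is a domain
finite over $R_0$, the $e_\mu$ form a basis with nonzero discriminant $c$,
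and the two maps are nonzero. The proof of (2) applies to each closed
fiber.
\end{proof}

\section{Computation of the leading term}\label{sec:leading}

Keep the notation of Section~\ref{sec:frobenius}. Fix an ample line
bundle $\OO_X(1)$ and a section $\ell$ of it. Write $\GG_m=\pi_*L^m$, and
for integers $t\ge0$ put
\[
 L_t=L\otimes\pi^*\OO_X(t),\qquad f_i(m,t)=h^i(X,\GG_m(tm)).
\]
Thus $f_i(m)=f_i(m,0)$. We consider the following condition.
\begin{quote}
\textbf{(V)} For all $m\ge1$ and $j\ge0$, one has $H^i(X,\GG_m(j))=0$ for
$i\ge2$, and $\ell:H^1(X,\GG_m(j))\to H^1(X,\GG_m(j+1))$ is surjective.
\end{quote}
If $L$ satisfies (V), then every $L_t$ is big and satisfies (V).

\subsection{Positive characteristic}

\begin{proposition}\label{prop:char-p}
Suppose that $k$ has characteristic $p$ and that \textup{(V)} holds.
Choose $a,\sigma$ as in Lemma~\ref{lem:free}\textup{(2)}. Let $K$ be a
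constant such that $\eta(m)\le Km^{N-1}$ for $m\ge1$ and
$f_i(a+1)\le K$ for $i=0,1$. Then the limits
$\lambda_i(t)=\lim_m f_i(m,t)/m^N$ exist for $i=0,1$.
Moreover, there is a constant $B$, depending only on $N,a,K$, such that
for all $m>2a$,
\begin{gather}
 |f_i(m)-\lambda_i(0)m^N|\le Bm^{N-1},\label{eq:rate}\\
 \lambda_1(t)\le B/m\quad\text{whenever }H^1(X,\GG_{m-a}(tm))=0.
 \label{eq:tail}
\end{gather}
\end{proposition}
\begin{proof}
The limit $\lambda_0(t)=\vol(L_t)/N!$ exists. We first find a candidate
for $\lambda_1(0)$. By (V) and the Leray spectral sequence,
\[
 0\le f_1(m,t)\le f_1(m)\le h^1(P,L^m)=O(m^N).
\]
The functions $Q_m(t)=m^{-N}\chi(X,\GG_m(tm))$ are polynomials of degree
at most $\dim X$. For integers $t\ge0$ they satisfy
\[
 Q_m(t)=m^{-N}\bigl(f_0(m,t)-f_1(m,t)\bigr).
\]
Hence they form a bounded sequence, and each limit point differs from
$\lambda_0(t)$ by a bounded function of $t\ge0$. Two limit points
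therefore differ by a constant, so $Q_m(t)-Q_m(0)$ converges. It follows
that
\[
 \kappa(t)=\lim_{m\to\infty}\frac{f_1(m)-f_1(m,t)}{m^N}
\]
exists. Put $\kappa=\sup_t\kappa(t)$. Then
\begin{equation}\label{eq:liminf}
 0\le\kappa\le\liminf_m f_1(m)/m^N<\infty.
\end{equation}

Now take $\WW=\Fr^q_*\OO_P$, which has rank $q^N$. The projection formula
gives
\[
 \pi_*(\WW\otimes L^m)(j)=\Fr^q_*\bigl(\GG_{qm}(qj)\bigr).
\]
Multiplication by $\ell$ on the left corresponds to multiplication by
$\ell^q$ on $\GG_{qm}(qj)$. Since $k$ is perfect, $\Fr^q_*$ preserves the
dimensions of cohomology groups. Filtering $\OO_{q\Sigma}$ by powers of
$\sigma$, we obtain, for $m\ge1$,
\[
 h^0\bigl(\WW\otimes L^{m+2a}|_\Sigma\bigr)
 \le\sum_{\nu=0}^{q-1}\eta\bigl(q(m+2a)-2a\nu\bigr)
 \le Kq^N(m+2a)^{N-1}.
\]
Divide \eqref{eq:upper} by $q^N$ and let $q\to\infty$. With
$\mu_0=\lambda_0(0)$ and $\mu_1=\kappa$, and using \eqref{eq:liminf}, we get
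\begin{equation}\label{eq:first-bound}
 \mu_im^N\le f_i(m+a)+K(m+2a)^{N-1}\qquad(m\ge1).
\end{equation}

We next prove the opposite estimate
\begin{equation}\label{eq:second-bound}
 f_i(m-a)-K(m+a)^{N-1}\le\mu_im^N\qquad(m>a).
\end{equation}
For $i=0$ it follows in the same way from \eqref{eq:lower}.
For $i=1$, choose $t\ge0$ with $H^1(X,\GG_{m-a}(tm))=0$. This is possible
by Serre vanishing, and the choice does not involve $q$.
The map $u$ commutes with multiplication by $\ell^{tm}$. Its image in
$H^1(X,\GG_{qm})$ therefore lies in the kernel of
\[
 \ell^{tqm}:H^1(X,\GG_{qm})\longrightarrow H^1(X,\GG_{qm}(tqm)).
\]
By (V) this map is surjective. Thus \eqref{eq:lower} yields
\[
 q^N\bigl(f_1(m-a)-K(m+a)^{N-1}\bigr)\le f_1(qm)-f_1(qm,t).
\]
Letting $q\to\infty$ gives
\begin{equation}\label{eq:key}
 f_1(m-a)-K(m+a)^{N-1}\le\kappa(t)m^N,
\end{equation}
which proves \eqref{eq:second-bound}.

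After shifting $m$, the estimates \eqref{eq:first-bound} and
\eqref{eq:second-bound} read
\[
 \mu_i(m-a)^N-K(m+a)^{N-1}\le f_i(m)
 \le\mu_i(m+a)^N+K(m+2a)^{N-1}\qquad(m>a).
\]
Taking $m=a+1$ bounds $\mu_i$ in terms of $N,a,K$. Hence
$\lambda_1(0)=\kappa$ exists, and \eqref{eq:rate} holds for all $m>a$.
It follows that $\lambda_1(t)=\kappa-\kappa(t)$ exists as well.
Finally, insert \eqref{eq:rate} at $m-a$ into \eqref{eq:key}. After
enlarging $B$, this gives \eqref{eq:tail}.
\end{proof}

\subsection{Passing to characteristic zero}

Return to the variety $P$ of Section~\ref{sec:powers}. Let $t_0$ be the
constant of Lemma~\ref{lem:vanishing} for $\MM=\OO_X$. Replace $\FF$ by
$\FF(t_0)$ and $L$ by $L\otimes\pi^*\OO_X(t_0)$. By
Lemmas~\ref{lem:vanishing} and~\ref{lem:model}, the new $L$ is big and
satisfies (V).

\begin{proposition}\label{prop:all-char}
In any characteristic, for $i=0,1$ and each integer $t\ge0$, there is a
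real number $\lambda_i(t)$ with
\[
 f_i(m,t)=\lambda_i(t)m^N+O(m^{N-1}).
\]
Moreover, $\lambda_1(t)\to0$ as $t\to\infty$.
\end{proposition}
\begin{proof}
In positive characteristic, the first assertion is \eqref{eq:rate} for
$L_t$. The second follows from \eqref{eq:tail} and Serre vanishing.

In characteristic zero, spread out the data of Section~\ref{sec:powers}
and Lemma~\ref{lem:free}(3) over a finitely generated subring
$\Lambda\subset k$. Let $\tau$ denote a geometric point over a closed
point of $\Spec\Lambda$. After shrinking $\Spec\Lambda$, we may assume
the following for every $\tau$.

The fibers $X_\tau$ and $P_\tau$ are varieties, and $X_\tau$ is normal.
The common zero set $Z_\tau$ of the $y_\nu$ has codimension at least two
and dimension at most one, and it meets $\{\ell=0\}$ in a finite set.
The sheaf $\FF_\tau$ is locally free outside $Z_\tau$, and the integer
$j_0$ works for $\OO_{X_\tau}$. The proofs of Lemmas~\ref{lem:vanishing}
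and~\ref{lem:model} then apply to the fiber, with the same $t_0$.
Thus $L_\tau$ is big and satisfies (V) for all $m$ simultaneously.

We may also use one constant $K$ for all fibers. Indeed, choose an ample
$A$ with $A\otimes L^{-1}$ globally generated. Then
$\eta(m)\le h^0(\Sigma,A^m|_\Sigma)$ on every fiber. After shrinking,
$\Sigma$ is flat over $\Lambda$. Relative Serre vanishing, together with
generic base change for finitely many $m$, makes this upper bound
independent of $\tau$ for all $m\ge1$. The numbers $f_i(a+1)$ may be
assumed constant too. Hence Proposition~\ref{prop:char-p} holds on all
fibers with one constant $B$.

For any finite set of pairs $(m,j)$, generic base change shows that the
numbers $h^i(X_\tau,(\pi_*L_\tau^m)(j))$ equal their values in
characteristic zero for $\tau$ in a dense open set. Given $m,m'>2a$,
choose such a $\tau$ for $(m,0)$ and $(m',0)$. Then \eqref{eq:rate} gives,
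in characteristic zero,
\[
 \left|\frac{f_i(m)}{m^N}-\frac{f_i(m')}{m'^N}\right|
 \le\frac Bm+\frac B{m'}.
\]
The sequence is therefore Cauchy, and it converges at the asserted rate.
The same argument applies to each $L_t$, with a constant $B_t$.

Now fix $m>2a$ and take $t$ so large that $H^1(X,\GG_{m-a}(tm))=0$.
For a large $m'$, choose a fiber that preserves this vanishing and the
value $f_1(m',t)$, and on which $B$ and $B_t$ are valid.
Applying \eqref{eq:tail} for $L$ and \eqref{eq:rate} for $L_t$ on that
fiber gives
\[
 f_1(m',t)/m'^N\le B/m+B_t/m'.
\]
Thus $0\le\lambda_1(t)\le B/m$ for all large $t$. Since $m$ is arbitrary,
$\lambda_1(t)\to0$.
\end{proof}

\subsection{The Euler characteristic}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\MM$ have rank $\rho\ge1$, and fix $t\ge0$. Apply
Lemma~\ref{lem:free}(1) and Lemma~\ref{lem:sandwich} to $\widetilde\MM$
and the big line bundle $L_t$. The terms involving $\Sigma$ are
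$O(m^{N-1})$. By Lemma~\ref{lem:model} and
Proposition~\ref{prop:all-char},
\[
 h^i\bigl(X,\GG_m^{\MM}(tm)\bigr)=\rho\lambda_i(t)m^N+O(m^{N-1})
 \qquad(i=0,1).
\]
If $t$ is large, Lemma~\ref{lem:vanishing} shows that the other
cohomology groups vanish for all $m$. For such $t$,
\[
 \chi\bigl(X,\GG_m^{\MM}(tm)\bigr)
 =\rho\bigl(\lambda_0(t)-\lambda_1(t)\bigr)m^N+O(m^{N-1}).
\]
For each $m$, the left-hand side is a polynomial in $t$ of degree at most
$n$. Lagrange interpolation at $n+1$ large integers gives a polynomial
$Q$ such that, for every fixed $t\in\mathbb Z$,
\[
 \chi\bigl(X,\GG_m^{\MM}(tm)\bigr)=\rho\,Q(t)m^N+O(m^{N-1}).
\]
Since $Q(t)=\lambda_0(t)-\lambda_1(t)$ for large $t$, this polynomial does
not depend on $\MM$. Put $s_n(\FF(t))=N!\,Q(t)$. This proves
\eqref{eq:main} for all twists of $\FF$. Finally,
$\vol(\FF(t))-s_n(\FF(t))=N!\,\lambda_1(t)$ for large $t$, which proves
\eqref{eq:volume}.
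\end{proof}

\begin{remark}\label{rem:intersection}
By Fujita approximation (\cite[\S11.4]{Laz}, and \cite{Takagi} in
characteristic $p$), the number $\vol(\FF(t))=\vol(L_t)$ is the supremum
of the self-intersections $A^N$. Here $A$ ranges over ample
$\mathbb Q$-divisors on birational models $\beta:P'\to P$ such that
$\beta^*L_t-A$ is $\mathbb Q$-effective. By \eqref{eq:volume}, this
supremum differs by $o(1)$ from a unique polynomial in $t$, whose constant
term is $s_n(\FF)$. This description takes the place of Wahl's definition
by an infimum of intersection numbers.
\end{remark}

\section{The third Segre class}\label{sec:segre}

Now let $\FF$ be any reflexive sheaf of rank $r$ on a normal variety $X$
of dimension $n$. Let $c\ge2$ be the codimension of the set $Z$ where it
is not locally free, with $c=\infty$ if $Z$ is empty. For a line bundle
$A$, define an operator on the Grothendieck group of coherent sheaves by
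$\Delta_A[\GG]=[\GG]-[\GG\otimes A^{-1}]$. These operators commute, and a
product of more than $n$ of them is zero.

\begin{proposition}\label{prop:segre}
For $0\le i\le\min(n,c+1)$ there is a symmetric multilinear form
$s_i(\FF):\Pic(X)^{n-i}\to\mathbb R$ such that, for every reflexive $\MM$,
\begin{multline}\label{eq:segre}
 \chi\bigl(X,\Delta_{A_1}\cdots\Delta_{A_{n-i}}
 [\Sym^{[m]}\FF\hot\MM]\bigr)\\
 =\rk\MM\cdot\bigl(s_i(\FF)A_1\cdots A_{n-i}\bigr)
 \frac{m^{r+i-1}}{(r+i-1)!}+O(m^{r+i-2}).
\end{multline}
These forms have the following properties.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $\FF$ is locally free, they are its usual Segre classes.
\item For a line bundle $A$,
$s_i(\FF\otimes A)=\sum_{\nu=0}^i\binom{r+i-1}{\nu}s_{i-\nu}(\FF)A^\nu$.
\item If $k$ is uncountable, $1\le i<n$, and $Y$ is a very general member
of a very ample system $|A_1|$, then
$s_i(\FF)A_1\cdots A_{n-i}=s_i(\FF|_Y)A_2|_Y\cdots A_{n-i}|_Y$.
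\item If $\psi:X'\to X$ is a finite surjective morphism of normal
varieties and $\FF'=(\psi^*\FF)^{**}$, then
\[
 s_i(\FF')\,\psi^*A_1\cdots\psi^*A_{n-i}
 =\deg\psi\cdot s_i(\FF)A_1\cdots A_{n-i}.
\]
\end{enumerate}
\end{proposition}
\begin{proof}
Euler characteristics are unchanged by field extension, so we may assume
that $k$ is uncountable. Suppose first that all $A_\nu$ are very ample.
The case $i=0$ is a computation of ranks. For $i\ge1$, let $Y$ be the
intersection of very general members of the $|A_\nu|$.
By Bertini's theorems, $Y$ is a normal variety, and $Z\cap Y$ is empty or
has dimension $i-c\le1$. The equations of $Y$ form a regular sequence on
each of the countably many sheaves $\Sym^{[m]}\FF\hot\MM$.
The restrictions of these sheaves, and of $\FF$ and $\MM$, are reflexive
\cite[Corollary~1.1.14]{HL}. Hence the left-hand side of \eqref{eq:segre}
equals $\chi(Y,\Sym^{[m]}(\FF|_Y)\hot\MM|_Y)$, and
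Theorem~\ref{thm:main} applies. Stopping after one hyperplane section
gives (3), once \eqref{eq:segre} is known in general.

Any line bundle is $A'\otimes A''^{-1}$ with $A',A''$ very ample. Its
operator is $\Delta_{A'}-\Delta_{A''}$ plus terms of degree at least two
in $\Delta_{A'}$ and $\Delta_{A''}$. Products of more than $n-i$ very
ample operators contribute $O(m^{r+i-2})$, by the cases with smaller $i$.
This proves \eqref{eq:segre} in general. Multilinearity follows in the
same way from
$\Delta_{A\otimes A'}=\Delta_A+\Delta_{A'}-\Delta_A\Delta_{A'}$.

Assertion (1) is Riemann--Roch on $\PP(\FF)$. For (2), use that tensoring
with $A^m$ is the operator
\[
 (1-\Delta_A)^{-m}=\sum_{\nu\ge0}\binom{m+\nu-1}{\nu}\Delta_A^\nu .
\]
For (4), note that $\FF'$ is locally free outside $\psi^{-1}(Z)$, and that
\[
 \psi_*\Sym^{[m]}\FF'=\Sym^{[m]}\FF\hot\psi_*\OO_{X'}.
\]
Indeed, both sides are reflexive and they agree off $Z$. Now apply
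\eqref{eq:segre} with $\MM=\psi_*\OO_{X'}$, which has rank $\deg\psi$.
\end{proof}

Since $c\ge2$, this proves Corollary~\ref{cor:segre}. On a smooth variety
$c\ge3$, so $s_4(\FF)$ is also defined. Langer's asymptotic formula
\cite[Introduction]{Langer2} identifies our $s_2(\FF)$ with
$c_1(\FF)^2-c_2(\FF)$, where $c_2$ is the class of Wahl and Langer.

\section{Picard sheaves and failure in higher dimensions}
\label{sec:examples}

Let $C$ be a smooth complex projective curve of genus $g\ge1$, with a
point $o$. Put $J=\Pic^0(C)$. Let $\mathcal P$ be the Poincar\'e bundle on
$C\times J$ that is trivial on $\{o\}\times J$, and let
$p_J:C\times J\to J$ be the projection. The Picard sheaves are
$\EE_e=p_{J*}(\mathcal P(eo))$, for $e\in\mathbb Z$.

\begin{lemma}\label{lem:picard}
One has $\EE_e=0$ for $e<g$, and $\chi(J,\EE_g)=(-1)^g$. For $e\ge2g-1$,
the number $\chi(J,\EE_e)$ is $-1$ if $g=1$ and $0$ if $g\ge2$.
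\end{lemma}
\begin{proof}
The sheaf $\EE_e$ is the kernel of a map of vector bundles, so it is
reflexive. For $e<g$ its rank is zero, and hence it vanishes.
Grothendieck--Riemann--Roch gives
\[
 \operatorname{ch}\bigl(Rp_{J*}\mathcal P(eo)\bigr)=(e-g+1)-\theta,
\]
where $\theta$ is the class of the theta divisor and $\theta^g=g!$;
see \cite[Chapter~VIII, \S2]{ACGH}. For $e\ge2g-1$ the higher direct image
vanishes. Since $J$ has trivial Todd class, the last assertion follows.

For $e=g$, the higher direct image is supported on the special line
bundles of degree $g$. These have the form $K_C-G$ with $G$ effective of
degree $g-2$, so their locus has codimension at least two.
Hence $\EE_g$ is a line bundle of class $-\theta$, and
$\chi(J,\EE_g)=(-\theta)^g/g!=(-1)^g$.
\end{proof}

Put $d=\max(g,2)$ and $A=\OO_C(do)$. Let $S$ be the normal projective cone
over $(C,A)$, with vertex $v$. Then
$S\setminus\{v\}=\Spec_C\bigoplus_{i\ge0}A^{-i}$. The curve at infinity
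defines an ample line bundle $H$ on $S$, whose restriction to
$S\setminus\{v\}$ is the pullback of $A$. Set
\[
 X=S\times J .
\]
This is a normal variety of dimension $g+2$. Let $\OO_X(D)$ be the
reflexive extension of the pullback of $\mathcal P(o)$ to
$(S\setminus\{v\})\times J$.

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
Let $[m]$ denote multiplication by $m$ on $J$. By the seesaw principle,
$\mathcal P^m\simeq(1\times[m])^*\mathcal P$. Sections of a reflexive sheaf
extend across $\{v\}\times J$. Thus flat base change gives, for the
projection $\mathrm{pr}:X\to J$,
\begin{equation}\label{eq:pushforward}
 \mathrm{pr}_*\bigl(\OO_X(mD)\otimes H^j\bigr)
 =\bigoplus_{i\le j}[m]^*\EE_{m+di}.
\end{equation}
For fixed $m$ and large $j$, the higher direct images vanish.
Since $[m]$ is \'etale of degree $m^{2g}$, it follows that
\begin{equation}\label{eq:sum}
 \chi\bigl(X,\OO_X(mD)\otimes H^j\bigr)
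 =m^{2g}\sum_{i\le j}\chi(J,\EE_{m+di})\qquad(j\gg0).
\end{equation}
The left-hand side is a polynomial in $j$, and we need its value at $j=0$.

If $g=1$, then $d=2$, and Lemma~\ref{lem:picard} shows that the sum is
$-(\lceil m/2\rceil+j)$. This gives \eqref{eq:genus-one}.

If $g\ge2$, then $d=g$, and the sum is independent of large $j$.
For $m\equiv0\pmod g$, its only nonzero term is $\chi(J,\EE_g)=(-1)^g$.
For $m\equiv-1\pmod g$, every index is at most $g-1$ or at least $2g-1$,
so the sum is zero. This gives \eqref{eq:higher-genus}.
\end{proof}

For $g=2$, the sheaf $\OO_X(D)$ is invertible outside the surface
$\{v\}\times J$, and $\chi(\OO_X(mD))/m^4$ alternates between $0$ and $1$.
So the bound on the dimension in Theorem~\ref{thm:main} is sharp, and
Proposition~\ref{prop:segre} has no extension to $i=4$ when $c=2$.
For $g\ge3$ one has $2g>\dim X$. The resulting excess growth persists when
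$D$ is replaced by any positive multiple.

\begin{remark}\label{rem:nonlinear}
Take $g=1$, and let $\OO_X(1)$ be the product of $H$ with a line bundle of
degree one on $J$. For $e\ge1$, the bundle $[m]^*\EE_e$ has rank $e$ and
degree $-m^2$. By \eqref{eq:pushforward} and the Leray spectral sequence,
for every fixed $t\ge1$,
\[
 h^1\bigl(X,\OO_X(mD)(tm)\bigr)
 \ge\sum_{\substack{1\le e\le m/t\\ e\equiv m\ (2)}}(m^2-etm)
 =\frac{m^3}{4t}+O(m^2).
\]
Thus no linear twist makes $H^1$ negligible. In particular, the difference
in \eqref{eq:volume} can be positive for all large $t$.
\end{remark}

\section{Relation with Wahl's modified Euler characteristic}
\label{sec:wahl}

Let $\varphi:Y\to X$ be a birational morphism of normal varieties, with
$Y$ smooth. For a vector bundle $\VV$ on $Y$, define
\[
 \chi'(\VV)=\chi\bigl(X,(\varphi_*\VV)^{**}/\varphi_*\VV\bigr)
 +\sum_{i\ge1}(-1)^{i-1}\chi\bigl(X,R^i\varphi_*\VV\bigr).
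\]
On a surface this is the sum of Wahl's modified Euler characteristics
over the points of $X$.

\begin{proposition}\label{prop:wahl}
Suppose that $X$ is a threefold. Let $\VV$ have rank $r$, and put
$\FF=(\varphi_*\VV)^{**}$ and
$s_3^{\mathrm{rel}}(\VV)=s_3(\VV)-s_3(\FF)$. Then
\[
 \chi'(\Sym^m\VV)
 =-\frac{m^{r+2}}{(r+2)!}\,s_3^{\mathrm{rel}}(\VV)+O(m^{r+1}).
\]
\end{proposition}
\begin{proof}
Since $\varphi$ is an isomorphism outside a subset of $X$ of codimension
at least two, $(\varphi_*\Sym^m\VV)^{**}=\Sym^{[m]}\FF$.
The Leray spectral sequence gives
\[
 \chi'(\Sym^m\VV)=\chi(X,\Sym^{[m]}\FF)-\chi(Y,\Sym^m\VV).
\]
Apply Theorem~\ref{thm:main} to both terms.
\end{proof}

This has the same shape as \cite[Main Conjecture~3.3]{Wahl}, including the
order of the error. The behavior under duality is different. A vector
bundle satisfies $s_3(\FF^*)=-s_3(\FF)$, whereas a reflexive sheaf
satisfies only an inequality.

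\begin{proposition}\label{prop:duality}
Let $\FF$ be a reflexive sheaf of rank $r$ on a normal threefold $X$.
Suppose that $k$ has characteristic zero or that $r=1$. Then
\[
 \sum_{x}\dim H^2_x\bigl(\Sym^{[m]}\FF\bigr)
 =\bigl(s_3(\FF)+s_3(\FF^*)\bigr)\frac{m^{r+2}}{(r+2)!}+O(m^{r+1}),
\]
where $x$ runs over the closed points of $X$. In particular,
$s_3(\FF)+s_3(\FF^*)\ge0$.
\end{proposition}
\begin{proof}
A reflexive sheaf $\GG$ on $X$ is Cohen--Macaulay at nonclosed points and
has depth at least two at closed points. Let $\omega_X^\bullet$ be the
dualizing complex. By local duality, $R\sHom(\GG,\omega_X^\bullet)$ has at
most two nonzero cohomology sheaves. One is $\GG^*\hot\omega_X$, in degree
$-3$. The other, in degree $-2$, has finite length and stalks dual to the
groups $H^2_x(\GG)$. Global duality therefore gives
\[
 \sum_x\dim H^2_x(\GG)=\chi(X,\GG)+\chi(X,\GG^*\hot\omega_X).
\]
Take $\GG=\Sym^{[m]}\FF$. Our hypothesis gives $\GG^*=\Sym^{[m]}(\FF^*)$.
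Now apply Theorem~\ref{thm:main} to $\FF$ with $\MM=\OO_X$, and to $\FF^*$
with $\MM=\omega_X$.
\end{proof}

The inequality can be strict, and $s_3$ can be irrational. The following
example is of the type used in \cite{CHST}; compare the appendix to
\cite{Langer2}. On the square of a complex elliptic curve, let $F_1,F_2$ be
fibers of the two projections and $\Gamma$ the diagonal. Put
$A=3(F_1+F_2+\Gamma)$ and $G=F_1-F_2$. Then $A^2=54$, $A\cdot G=0$, and
$G^2=-2$. For $m\ge1$, the number $h^0(\pm mG+iA)$ is $27i^2-m^2$ if
$i>m/\sqrt{27}$, and zero otherwise.

Let $D$ be the divisor induced by $G$ on the projective cone polarized by
$A$. As in \eqref{eq:sum}, the Hilbert polynomial of $\OO(\pm mD)$ agrees
with $\sum_{i\le j}h^0(\pm mG+iA)$ for large $j$. Its value at $j=0$ is
\[
 \chi(\OO(\pm mD))=\sum_{1\le i<m/\sqrt{27}}(m^2-27i^2)
 =\frac{2m^3}{3\sqrt{27}}+O(m^2).
\]
Hence $s_3(\OO(D))=s_3(\OO(-D))=4/\sqrt{27}$.

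\end{document}
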